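\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathrm{M}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rk}{\operatorname{rk}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Unimodality and Schubert positivity in the K-theory of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

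\begin{abstract}
We prove that the $h^*$-vector of any ample line bundle on the permutohedral variety, taken on any loopless matroid, is unimodal with its peak in the middle.
The proof expresses the $h^*$-vector by nonnegative intersection numbers, using a Riemann--Roch formula with two parameters.
As another application of this formula, we show that the $K$-theoretic Schubert classes of arbitrary matroids satisfy Brion's sign rule with respect to any hypersimplex.
\end{abstract}

\section{Introduction}

Let $Q$ be a lattice polytope such that every lattice point of $kQ$ is a sum of $k$ lattice points of $Q$.
Its $h^*$-vector is constrained on two levels.
The Cohen--Macaulay property of its Ehrhart ring makes it a Macaulay vector \cite{Sta}.
Lefschetz properties then control its shape: Adiprasito, Papadakis, Petrotou, and Steinmeyer \cite{APPS} showed that its second half is weakly decreasing, and that it is unimodal when $Q$ is reflexive.

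\smallskip
For matroids, the first level is now understood.
Let $E$ be a set of size $n\geq 2$, and let $X_E$ be the permutohedral variety.
Its nef line bundles $\cL_P$ correspond to lattice \emph{generalized permutohedra} $P\subset\RR^E$.
A loopless matroid $\M$ of rank $d+1$ on $E$ has an Euler characteristic map $\chi(\M,-)\colon K(X_E)\to\ZZ$ \cite{LLPP}, which is that of the wonderful variety when $\M$ is realizable.
For $P$ of dimension $n-1$, Eur and Larson \cite{EL} defined the \emph{$h^*$-vector} by
\[
\sum_{k\geq 0}\chi(\M,\cL_P^{\otimes k})q^k=\frac{h^*(\M,\cL_P;q)}{(1-q)^{d+1}},\qquad h^*(\M,\cL_P;q)=\sum_{i=0}^d h_i^*q^i.
\]
They conjectured that it is a Macaulay vector, and Eur, Fink, and Larson \cite{EFL} proved this.
Our main result gives inequalities of the second kind for all matroids, realizable or not.

\begin{theorem}\label{thm:unimodal}
Let $\M$ be a loopless matroid of rank $d+1\geq 3$ on $E$, and let $\cL_P$ be an ample line bundle on $X_E$.
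Then, for $0\leq i\leq j\leq d$,
\[
h_i^*\leq h_j^*\quad\text{if } i+j\leq d,\qquad\text{and}\qquad h_i^*\geq h_j^*\quad\text{if } i+j\geq d+3.
\]
In particular, the $h^*$-vector is unimodal, and it attains its maximum at $\lceil d/2\rceil$ or $\lceil d/2\rceil+1$.
\end{theorem}

For the Boolean matroid this is a statement about lattice polytopes, close to the results of \cite{APPS}.
For other matroids, the shape of the $h^*$-vector has been studied for special line bundles: for broken circuit complexes in \cite{ADH,JKL}, and for zonotopal classes in \cite{Li}.

\medskip
We deduce Theorem~\ref{thm:unimodal} from a formula for the $h^*$-vector. To state it, we prepare some notation.
\begin{itemize}
\item Let $\Delta_k=\operatorname{Conv}\{\be_S:|S|=k\}$ be a hypersimplex, and set $\Delta=\Delta_1$ and $\nabla=\Delta_{n-1}$. Let $\alpha=c_1(\cL_\Delta)$ and $\beta=c_1(\cL_\nabla)$.
\item Let $P(\M)$ be the base polytope of $\M$, let $\cS_\M$ be its tautological sub-class \cite{BEST}, and let $\deg_\M$ denote intersection with its Bergman class.
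\item Each $P$ has a Chern polynomial $c(P;z)=\sum_j c_j(P)z^j\in A^\bullet(X_E)[z]$, which is multiplicative under Minkowski sums. For $P=-P(\M)$, it is the Chern polynomial $c(\cS_\M^\vee;z)$. See Section~\ref{ssec:taut}.
\end{itemize}

\begin{theorem}\label{thm:formula}
Let $\M$ be a loopless matroid, and let $P=P'+\nabla$ for a generalized permutohedron $P'$. Then
\[
h^*(\M,\cL_P;q)=\deg_\M\left(\frac{c(\cS_\M^\vee;q)\,c(P';q)}{(1-\alpha)\Big(1-\sum_{j\geq2}(q+q^2+\dots+q^{j-1})\,c_j(P)\Big)}\right).
\]
\end{theorem}

Every intersection number that appears upon expanding the right-hand side is nonnegative, and the theorem applies to every ample line bundle.
For $P=\nabla$, it is the known formula for the $h$-vector of the broken circuit complex \cite{ADH,BEST}.
The last factor of the denominator is familiar from the enumeration of Smirnov words \cite{CSV,SW}.

\smallskip
The formula has the following origin.
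The exceptional isomorphism of \cite{BEST} identifies $K(X_E)$ with $A^\bullet(X_E)$ by replacing each torus character $T$ with $1+t$; a second isomorphism of this kind appears in \cite{EHL}.
The same mechanism works for any substitution $T\mapsto(1+at)/(1+bt)$ (Proposition~\ref{prop:RR}).
We take $a=1$ and let $b$ be the variable $q$ of the generating function itself.

\medskip
As another application, we keep both parameters free and study Schubert classes.
A partition $\lambda$ and a matroid $\M$ determine a class $G_\lambda(\M)\in K(X_E)$.
When $\M$ is realizable, it is the pullback of the structure sheaf of a Schubert variety of codimension $|\lambda|$ along the map from $X_E$ to the Grassmannian.
For realizations in characteristic zero, the argument of Brion \cite{Bri} determines the sign of its Euler characteristic against the inverse of a nef and big line bundle.

\begin{theorem}\label{thm:schubert}
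Let $\M_1,\dots,\M_s$ be matroids on $E$, and let $\lambda^1,\dots,\lambda^s$ be partitions of total size $N$.
Let $P=P'+\Delta_k$ for a generalized permutohedron $P'$ and some $1\leq k\leq n-1$. Then
\[
(-1)^{n-1-N}\chi\big(X_E,\,G_{\lambda^1}(\M_1)\cdots G_{\lambda^s}(\M_s)\cdot\cL_P^{-1}\big)\geq0.
\]
\end{theorem}

The case $N=n-1$ is the Schur positivity theorem of Larson and Stapledon \cite{LS}, which we use in both applications.
For a connected matroid $\M$, the non-equivariant $K$-theoretic form of a conjecture of Berget and Fink \cite[Conjecture 9.13]{BF} asserts the same inequality for $s=1$ and $P=-P(\M)$.
The positivity of Speyer's $g$-polynomial, proved by Wang \cite{Wang}, concerns hook shapes in that setting.
Theorem~\ref{thm:schubert} treats all shapes and all matroids, but with a different polytope.
We do not prove the conjecture of Berget and Fink, nor the monotonicity conjecture of \cite[\S5.2]{EL}; see Section~\ref{sec:problems}.

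\subsection*{Organization}
In Section~\ref{sec:RR}, we review tautological classes and prove the Riemann--Roch formula.
In Section~\ref{sec:hstar}, we prove Theorems~\ref{thm:formula} and~\ref{thm:unimodal}.
In Section~\ref{sec:schubert}, we prove Theorem~\ref{thm:schubert}.
Section~\ref{sec:problems} contains examples and problems.

\section{The Riemann--Roch formula}\label{sec:RR}

We fix conventions for $X_E$ in Section~\ref{ssec:perm}, and we record the positivity of tautological classes in Section~\ref{ssec:taut}.
The formula is proved in Section~\ref{ssec:RR}.

\subsection{The permutohedral variety}\label{ssec:perm}
We follow \cite[Section 2]{BEST}.
The torus-fixed points of $X_E$ are indexed by the orderings $\sigma=(\sigma_1,\dots,\sigma_n)$ of $E$.
An equivariant $K$-class is a tuple $(\xi_\sigma)$ of Laurent polynomials in variables $T_i$, $i\in E$, such that $\xi_\sigma\equiv\xi_{\sigma'}$ modulo $T_i-T_j$ whenever $\sigma$ and $\sigma'$ differ by exchanging adjacent entries $i$ and $j$.
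An equivariant Chow class is a tuple $(f_\sigma)$ of polynomials in variables $t_i$ with the same property for $t_i-t_j$.
The rings $K(X_E)$ and $A^\bullet(X_E)$ are the quotients by the ideals generated by the $T_i-1$ and by the $t_i$, respectively.
The equivariant Euler characteristic and degree are
\begin{equation}\label{eq:localization}
\chi^T(\xi)=\sum_\sigma\frac{\xi_\sigma}{\prod_{i<n}(1-T_{\sigma_{i+1}}/T_{\sigma_i})},
\qquad
\int^T f=\sum_\sigma\frac{f_\sigma}{\prod_{i<n}(t_{\sigma_i}-t_{\sigma_{i+1}})}.
\end{equation}

For a generalized permutohedron $P$, let $v_\sigma(P)$ be the vertex minimizing the linear functionals $w$ with $w_{\sigma_1}>\dots>w_{\sigma_n}$.
Then $\cL_P$ is represented by $(T^{-v_\sigma(P)})$.
In particular, $\alpha=(-t_{\sigma_n})$ and $\beta=(t_{\sigma_1})$.
We say that $Q$ is a \emph{summand} of $P$ if $P=Q+Q'$ for a generalized permutohedron $Q'$.
Equivalently, $\cL_P\otimes\cL_Q^{-1}$ has nonnegative degree on every torus-invariant curve.

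A class in $A^j(X_E)$ is \emph{nef} if it has nonnegative degree on every $j$-dimensional orbit closure.
Products of nef classes are nef by the fan displacement rule \cite{FS97}.
Every effective cycle on a complete toric variety is equivalent to an effective sum of orbit closures \cite{FMSS}, so pullbacks of nef classes are nef.

\subsection{Tautological classes}\label{ssec:taut}
For a polymatroid $\P$ on $E$, define $b_\sigma(\P)\in\ZZ_{\geq0}^E$ by
\[
b_\sigma(\P)_{\sigma_i}=\rk_\P(\{\sigma_1,\dots,\sigma_i\})-\rk_\P(\{\sigma_1,\dots,\sigma_{i-1}\}).
\]
Let $\cS_\P^\vee$ be the $K$-class $\big(\sum_i b_\sigma(\P)_i\,T_i\big)$.
For a matroid $\M$, the vector $b_\sigma(\M)$ is the indicator vector of the lexicographically first basis $B_\sigma$, and $\cS_\M^\vee$ is the class defined in \cite{BEST}.
The boundary divisor $D_S$ of a nonempty $S\subsetneq E$ is isomorphic to $X_S\times X_{E\setminus S}$.
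The restriction of $\cS_\P^\vee$ to it is the sum of the pullbacks of $\cS_{\P|S}^\vee$ and $\cS_{\P/S}^\vee$.

For a generalized permutohedron $P$, define
\[
c(P;z)=\Big(\prod_{i\in E}(1+zt_i)^{-v_\sigma(P)_i}\Big)_\sigma\in A^\bullet(X_E)[z].
\]
This class is invariant under translations of $P$, and $c(P+Q;z)=c(P;z)c(Q;z)$. We have
\[
c(\nabla;z)=1+z\beta\qquad\text{and}\qquad c(\Delta;z)=(1-z\alpha)^{-1}.
\]
A translate of $-P$ is the base polytope of a polymatroid $\P$. For this polymatroid, $\cL_P=\det\cS_\P^\vee$ and $c(P;z)=c(\cS_\P^\vee;z)$.

\begin{proposition}\label{prop:nef}
For every polymatroid $\P$ and partition $\mu$, the Schur class $s_\mu(\cS_\P^\vee)$ is nef.
In particular, the classes $c_j(P)$ are nef.
\end{proposition}

\begin{proof}
Larson and Stapledon \cite[Theorem 1.1 and Corollary 1.10]{LS}, building on \cite{LP}, proved that $\int_{X_E}s_\mu(\cS_\M^\vee)\geq0$ for every matroid $\M$ on $E$ and every partition $\mu$ of $n-1$.
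An orbit closure in $X_E$ is a product of permutohedral varieties, on which $\cS_\M^\vee$ restricts to a sum of tautological classes of minors.
The Littlewood--Richardson rule therefore gives the statement for matroids.

A polymatroid $\P$ has a multisymmetric lift, which is a matroid $\M$ on a set $\widetilde E=\bigsqcup_{i\in E}E_i$ with $\rk_\M(\bigcup_{i\in I}E_i)=\rk_\P(I)$ for all $I\subseteq E$ \cite[\S2.1]{EL}. We may take each $E_i$ nonempty.
The linear map $\be_i\mapsto\be_{E_i}$ induces a toric morphism $X_E\to X_{\widetilde E}$, along which $\cS_\M^\vee$ pulls back to $\cS_\P^\vee$.
\end{proof}

Let $\M$ be a loopless matroid of rank $d+1$.
Its Bergman class is the nef class $\big(\prod_{i\notin B_\sigma}(-t_i)\big)$ \cite[Theorem 7.6]{BEST}.
Thus $\deg_\M$ is nonnegative on nef classes.
By \cite[Proposition 5.3]{LLPP} and \cite[Corollary 10.6]{BEST}, we have
\begin{equation}\label{eq:OM}
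\chi(\M,\xi)=\chi(X_E,\xi\cdot\mathcal O_\M),\qquad\text{where }\ \mathcal O_\M=\Big(\prod_{i\notin B_\sigma}(1-T_i)\Big)_\sigma .
\end{equation}

\subsection{M\"obius substitutions}\label{ssec:RR}
The case $(a,b)=(1,0)$ of the next proposition is \cite[Theorem D]{BEST}, and our proof follows the one given there.

\begin{proposition}\label{prop:RR}
The substitution $T_i\mapsto(1+at_i)/(1+bt_i)$ defines a ring homomorphism $\psi_{a,b}\colon K(X_E)\to A^\bullet(X_E)[a,b]$, and
\[
(a-b)^{n-1}\chi(X_E,\xi)=\int_{X_E}\frac{\psi_{a,b}(\xi)}{(1-a\alpha)(1+b\beta)}\qquad\text{for all }\xi\in K(X_E).
\]
\end{proposition}

\begin{proof}
Under the substitution,
\[
1-\frac{T_j}{T_i}\ \longmapsto\ \frac{(a-b)(t_i-t_j)}{(1+at_i)(1+bt_j)}.
\]
Hence an equivariant $K$-class goes to a tuple of power series in the $t_i$ whose homogeneous components are equivariant Chow classes.
As $T_i-1$ goes to a multiple of $t_i$, the map $\psi_{a,b}$ is well defined.
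By \eqref{eq:localization}, the substitution turns $(a-b)^{n-1}\chi^T(\xi)$ into the equivariant degree of
\[
\psi_{a,b}(\xi)_\sigma\cdot\frac{\prod_{i\in E}(1+at_i)(1+bt_i)}{(1+at_{\sigma_n})(1+bt_{\sigma_1})}.
\]
The product over $E$ does not depend on $\sigma$, so it is $1$ in $A^\bullet(X_E)[a,b]$.
Setting all $t_i$ to zero gives the result.
\end{proof}

\begin{corollary}\label{cor:RRM}
For a loopless matroid $\M$ of rank $d+1$, we have
\[
(a-b)^{d}\chi(\M,\xi)=\deg_\M\left(\frac{\psi_{a,b}(\xi)\,c(\cS_\M^\vee;b)}{(1-a\alpha)(1+b\beta)}\right).
\]
\end{corollary}

\begin{proof}
The substitution sends $1-T_i$ to $(a-b)(-t_i)/(1+bt_i)$.
Non-equivariantly, $\prod_{i\notin B_\sigma}(1+bt_i)^{-1}$ and $\prod_{i\in B_\sigma}(1+bt_i)$ represent the same class.
So $\psi_{a,b}(\mathcal O_\M)$ is the product of $(a-b)^{n-1-d}$, the Bergman class, and $c(\cS_\M^\vee;b)$.
Now combine \eqref{eq:OM} with Proposition~\ref{prop:RR}.
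\end{proof}

\section{Unimodality of $h^*$-vectors}\label{sec:hstar}

We prove Theorem~\ref{thm:formula} in Section~\ref{ssec:formula}.
In Section~\ref{ssec:pieces}, we use it to write the $h^*$-polynomial in two ways as a sum of symmetric unimodal polynomials.
Theorem~\ref{thm:unimodal} follows in Section~\ref{ssec:ample}.

Throughout, $\M$ is a loopless matroid of rank $d+1$. We write $[j]=1+q+\dots+q^{j-1}$ and
\[
C(z)=\sum_jC_jz^j=c(\cS_\M^\vee;z),\qquad \Theta_P=\Big(1-\sum_{j\geq2}q[j-1]\,c_j(P)\Big)^{-1}.
\]

\subsection{The intersection formula}\label{ssec:formula}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The polytope $P$ has dimension $n-1$, so $\chi(\M,\cL_P^{\otimes k})$ has degree $d$ in $k$ \cite[Theorem 4.10]{EL}.
We have $\psi_{1,q}(\cL_P)=c(P;1)/c(P;q)$. Corollary~\ref{cor:RRM} gives the identity
\[
(1-q)^d\chi(\M,\cL_P^{\otimes k})=\deg_\M\left(\frac{C(q)}{(1-\alpha)(1+q\beta)}\Big(\frac{c(P;1)}{c(P;q)}\Big)^k\right)
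\]
in $\ZZ[q]$. Multiplying by $(1-q)q^k$ and summing over $k\geq0$ in $\ZZ[[q]]$, we obtain
\[
h^*(\M,\cL_P;q)=\deg_\M\left(\frac{C(q)}{(1-\alpha)(1+q\beta)}\cdot\frac{(1-q)\,c(P;q)}{c(P;q)-q\,c(P;1)}\right).
\]
The last denominator is
\begin{equation}\label{eq:theta}
c(P;q)-q\,c(P;1)=\sum_{j\geq0}(q^j-q)c_j(P)=(1-q)\,\Theta_P^{-1}.
\end{equation}
Finally, $c(P;q)=(1+q\beta)\,c(P';q)$, so the factor $1+q\beta$ cancels.
\end{proof}

\subsection{Symmetric unimodal pieces}\label{ssec:pieces}
Call a nonzero polynomial $p=\sum_ip_iq^i$ a \emph{bump with center $m$} if its coefficients are nonnegative and $p_i\geq p_j$ whenever $|i-m|\leq|j-m|$.
Here $m\in\frac12\ZZ$, the indices range over $\ZZ$, and $p_i=0$ for $i<0$.
Equivalently, $p$ is a nonnegative combination of polynomials $q^i[j]$ that are symmetric about $m$.
A product of bumps is a bump, and centers add.

\begin{definition}
For an integer $e$, let $\cU_{\leq e}\subset A^\bullet(X_E)[q]$ be the set of finite sums of terms $p(q)\eta$, where $\eta$ is a nef class of some degree $j$ and $p$ is a bump with center at most $(j+e)/2$.
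Define $\cU_{\geq e}$ in the same way, with center at least $(j+e)/2$.
\end{definition}

We have $\cU_{\leq e}\cdot\cU_{\leq e'}\subseteq\cU_{\leq e+e'}$ and $\cU_{\geq e}\cdot\cU_{\geq e'}\subseteq\cU_{\geq e+e'}$.
Let $\sum_ih_iq^i=\deg_\M(f)$. As $\deg_\M$ is nonnegative on nef classes and vanishes outside degree $d$, we have, for $i\leq j$,
\begin{equation}\label{eq:compare}
\begin{aligned}
h_i\leq h_j&\quad\text{if } f\in\cU_{\geq e}\text{ and } i+j\leq d+e,\\
h_i\geq h_j&\quad\text{if } f\in\cU_{\leq e}\text{ and } i+j\geq d+e.
\end{aligned}
\end{equation}
Because $q[j-1]$ is a bump with center $j/2$, Proposition~\ref{prop:nef} shows that $\Theta_P$ and $\Theta_P-1$ lie in both $\cU_{\leq0}$ and $\cU_{\geq0}$.

\begin{proposition}\label{prop:increasing}
If $\Delta+\nabla$ is a summand of $P$, then $h_i^*\leq h_j^*$ for $i\leq j$ with $i+j\leq d$.
\end{proposition}

\begin{proof}
Write $P=Q+\Delta+\nabla$. As $c(\Delta;q)=(1-q\alpha)^{-1}$, Theorem~\ref{thm:formula} gives
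\[
h^*(\M,\cL_P;q)=\deg_\M\Big(C(q)\cdot c(Q;q)\cdot\sum_{j\geq0}[j+1]\alpha^j\cdot\Theta_P\Big).
\]
All four factors lie in $\cU_{\geq0}$, so \eqref{eq:compare} applies.
\end{proof}

For the opposite inequalities, the difficulty is that $c(P';q)$ and $C(q)$ contain terms $q^j\eta$ with $\eta$ of degree $j$, whose centers are too large.
We remove them with a divided difference. For a polynomial $F(z)=\sum_jF_jz^j$, set
\[
\partial F=\frac{F(1)-F(q)}{1-q}=\sum_{j\geq1}[j]F_j.
\]
If each $F_j$ is nef of degree $j$, then $\partial F\in\cU_{\leq-1}$.

\begin{lemma}\label{lem:absorb}
Let $P=P'+\nabla$ and $F(z)=c(P';z)$. Then $F(q)\,\Theta_P=1+q(1+\beta)\,\partial F\cdot\Theta_P$.
\end{lemma}

\begin{proof}
Using \eqref{eq:theta} and $1+q\beta=(1-q)+q(1+\beta)$, we compute
\[
(1-q)\Theta_P^{-1}=(1+q\beta)F(q)-q(1+\beta)F(1)=(1-q)\big(F(q)-q(1+\beta)\,\partial F\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bump}
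For $j\geq0$, the polynomial $q^j+q^2\sum_{a+b=j,\ a,b\geq1}[a][b]$ is a sum of bumps with centers at most $(j+3)/2$.
\end{lemma}

\begin{proof}
For $2\leq i\leq j$, the coefficient of $q^i$ in the second term counts the tuples $(s,t,s',t')$ of nonnegative integers with $s+t=i-2$ and $s'+t'=j-i$.
So that term is
\[
p=\sum_{i=2}^j(i-1)(j-i+1)q^i,
\]
which is zero or a bump with center $(j+2)/2$.
If $j\leq3$, then the center of $q^j$ is at most $(j+3)/2$, and we are done.
If $j\geq4$, write
\[
q^j+p=(q^3+\dots+q^j)+\big(p-(q^3+\dots+q^{j-1})\big).
\]
The first summand is a bump with center $(j+3)/2$.
The second is symmetric about $(j+2)/2$, and its first two nonzero coefficients are $j-1\leq2j-5$. It is therefore also a bump.
\end{proof}

\begin{proposition}\label{prop:decreasing}
If $\nabla+(-P(\M))$ is a summand of $P$, then $h_i^*\geq h_j^*$ for $i\leq j$ with $i+j\geq d+3$.
\end{proposition}

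\begin{proof}
Write $P=P'+\nabla$ and $P'=Q+(-P(\M))$. Set $H(z)=c(Q;z)$ and $F(z)=c(P';z)=C(z)H(z)$.
Since $(1-\alpha)^{-1}\in\cU_{\leq0}$, by Theorem~\ref{thm:formula} and \eqref{eq:compare} it suffices to show that $C(q)F(q)\Theta_P\in\cU_{\leq3}$.

The Leibniz rule $\partial F=\partial C\cdot H(q)+C(1)\,\partial H$ gives
\[
C(q)\,\partial F=\partial C\cdot F(q)+C(q)C(1)\,\partial H.
\]
We apply Lemma~\ref{lem:absorb}, then this identity, and then Lemma~\ref{lem:absorb} again. The result is
\begin{equation}\label{eq:fourterms}
\begin{split}
C(q)F(q)\Theta_P={}&C(q)+q^2(1+\beta)^2\,\partial C\,\partial F\cdot\Theta_P\\
&+q(1+\beta)\,\partial C+q(1+\beta)\,C(q)C(1)\,\partial H\cdot\Theta_P.
\end{split}
\end{equation}

Consider first the second line. The dual Cauchy identity gives
\[
C(q)C(1)=\sum_{a\geq b\geq0}q^b[a-b+1]\,s_{(a,b)'}(\cS_\M^\vee),
\]
where $(a,b)'$ is the partition with columns of lengths $a$ and $b$.
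The coefficient is a bump with center $(a+b)/2$, so $C(q)C(1)\in\cU_{\leq0}$ by Proposition~\ref{prop:nef}.
As $q\in\cU_{\leq2}$ and $\partial C,\partial H\in\cU_{\leq-1}$, the second line of \eqref{eq:fourterms} lies in $\cU_{\leq1}$.

For the first line, note that $(1+\beta)^2\Theta_P-1\in\cU_{\leq0}$.
Moreover, for $a,b\geq1$, the class
\[
C_aF_b-C_{a+b}=C_a(F_b-C_b)+(C_aC_b-C_{a+b})
\]
is nef. Indeed, $F_b-C_b=\sum_{i\geq1}C_{b-i}H_i$ is nef, and $C_aC_b-C_{a+b}$ is a sum of Schur classes by Pieri's rule.
Hence the first line of \eqref{eq:fourterms} is the sum of an element of $\cU_{\leq2}$ and
\[
\sum_{j\geq0}C_j\Big(q^j+q^2\sum_{a+b=j,\ a,b\geq1}[a][b]\Big).
\]
The latter lies in $\cU_{\leq3}$ by Lemma~\ref{lem:bump}.
\end{proof}

\subsection{Ample line bundles}\label{ssec:ample}

\begin{proof}[Proof of Theorem~\ref{thm:unimodal}]
We first reduce to simple matroids.
Let $\overline\M$ be the simplification of $\M$, on the set $\overline E$ of parallel classes.
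Let $\overline P$ be the image of $P$ under the map $\RR^E\to\RR^{\overline E}$ that sums the coordinates in each class.
A line bundle $\cL_P$ is ample exactly when the submodular function of $P$ is strictly submodular on incomparable sets, and this property passes to $\overline P$.
Write $\cL_P$ as a Laurent monomial in the line bundles of the coordinate simplices $\Delta_S$.
The Euler characteristic of such a monomial depends only on its exponents and on the ranks of unions of the sets $S$ \cite[\S2.4]{EL}.
So $h^*(\M,\cL_P;q)=h^*(\overline\M,\cL_{\overline P};q)$.
We may thus assume that $\M$ is simple. Note that $n\geq d+1\geq3$.

A torus-invariant curve joins two orderings that differ by exchanging the entries in some positions $i$ and $i+1$.
On such a curve:
\begin{itemize}
\item $\cL_P$ has degree at least $1$;
\item $\cL_\nabla$ has degree $1$ if $i=1$, and degree $0$ otherwise;
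\item $\cL_\Delta$ has degree $1$ if $i=n-1$, and degree $0$ otherwise;
\item $\cL_{-P(\M)}$ has degree $0$ or $1$. The degree is $0$ if $i=1$, because $B_\sigma$ contains both $\sigma_1$ and $\sigma_2$ when $\M$ is simple.
\end{itemize}
Therefore $\Delta+\nabla$ and $\nabla+(-P(\M))$ are both summands of $P$.
Propositions~\ref{prop:increasing} and~\ref{prop:decreasing} give the two families of inequalities.
In particular, $h_i^*\leq h_{i+1}^*$ for $i<\lceil d/2\rceil$, and $h_i^*\geq h_{i+1}^*$ for $i>\lceil d/2\rceil$.
The sequence is unimodal whichever way the one remaining comparison goes.
\end{proof}

\section{Schubert positivity}\label{sec:schubert}

We define the classes $G_\lambda$ in Section~\ref{ssec:groth}.
In Section~\ref{ssec:average}, we prove a sign rule for certain sums of line bundles.
In Section~\ref{ssec:words}, we pass from these sums to hypersimplices.

\subsection{Grothendieck classes}\label{ssec:groth}
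For a partition $\lambda$ with at most $r$ parts, set
\[
G^{x,y}_\lambda(u_1,\dots,u_r)=\frac{\det\big(u_i^{\lambda_j+r-j}(1+yu_i)^{j-1}(1-xu_i)^{-\lambda_j}\big)_{i,j=1}^r}{\prod_{i<j}(u_i-u_j)}.
\]
For $\lambda$ with more than $r$ parts, set $G_\lambda^{x,y}=0$.
These are the canonical Grothendieck functions of Yeliussizov \cite{Yel}, and $G_\lambda=G_\lambda^{0,-1}$ is the usual Grothendieck polynomial.
We use two known facts.
\begin{enumerate}
\item The Schur coefficients of $G^{x,y}_\lambda$ lie in $\ZZ_{\geq0}[x,y]$ \cite{Yel,HS}.
\item For two sets of variables, $G_\lambda(u,u')=\sum_{\mu,\nu}d^\lambda_{\mu\nu}G_\mu(u)G_\nu(u')$ is a finite sum with $(-1)^{|\mu|+|\nu|-|\lambda|}d^\lambda_{\mu\nu}\geq0$ \cite[Section 6]{Buch}.
\end{enumerate}

For a polymatroid $\P$, define $G_\lambda(\P)\in K(X_E)$ as follows.
At $\sigma$, evaluate $G_\lambda$ on the elements $1-T_i^{-1}$, each repeated $b_\sigma(\P)_i$ times.
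For example, $G_{(1)}(\P)=1-(\det\cS_\P^\vee)^{-1}$.

\begin{lemma}\label{lem:psiG}
We have $\psi_{-x,y}(G_\lambda(\P))=(-x-y)^{|\lambda|}\,G_\lambda^{x,y}(\cS_\P^\vee)$, where $G_\lambda^{x,y}$ is evaluated on the Chern roots of $\cS_\P^\vee$.
\end{lemma}

\begin{proof}
The substitution sends $u=1-T^{-1}$ to $-(x+y)t/(1-xt)$, and it sends $1-u$ to $(1+yt)/(1-xt)$.
The $(i,j)$ entry of the determinant defining $G_\lambda$ becomes
\[
(-x-y)^{\lambda_j+r-j}\,t_i^{\lambda_j+r-j}(1+yt_i)^{j-1}(1-xt_i)^{-\lambda_j-r+1}.
\]
The denominator becomes $(-x-y)^{\binom r2}\prod_{i<j}(t_i-t_j)\prod_i(1-xt_i)^{-r+1}$. The quotient is as claimed.
\end{proof}

Let $\mathcal C_E\subset K(X_E)$ be the set of finite sums of classes
\begin{equation}\label{eq:generator}
(-1)^{n-1-N}G_{\lambda^1}(\P_1)\cdots G_{\lambda^s}(\P_s),\qquad N=|\lambda^1|+\dots+|\lambda^s|,
\end{equation}
for polymatroids $\P_1,\dots,\P_s$ on $E$.
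For a generalized permutohedron $Q$, we have $\cL_Q^{-1}=1-G_{(1)}(\P)$ for a suitable $\P$.
So $\mathcal C_E$ is closed under multiplication by $\cL_Q^{-1}$.
By fact (2), the restriction of $\xi\in\mathcal C_E$ to $D_S$ has the form
\begin{equation}\label{eq:restrict}
\xi|_{D_S}=-\sum\xi'\boxtimes\xi'',\qquad \xi'\in\mathcal C_S,\quad\xi''\in\mathcal C_{E\setminus S}.
\end{equation}
The minus sign appears because $\dim D_S=n-2$.

\subsection{An averaged sign rule}\label{ssec:average}
Let $\ell_i\in K(X_E)$ be the class $(T_{\sigma_i}^{-1})$.
For a word $w\in\{0,1\}^n$, set $\ell^w=\prod_i\ell_i^{w_i}$.
For $1\leq k\leq m\leq n-1$, define
\[
W(n,m,k)=\sum_w\ell^w,
\]
where $w$ runs over the words with exactly $k$ ones such that $w_1=1$ and $w_i=0$ for $i>m$.
The class $W(n,k,k)=\ell_1\cdots\ell_k$ is $\cL_{\Delta_{n-k}}^{-1}$.
We begin at the other extreme, $m=n-1$.

\begin{proposition}\label{prop:average}
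For the class $\xi$ in \eqref{eq:generator}, we have
\[
\sum_{k=1}^{n-1}x^{k-1}y^{n-1-k}\chi\big(X_E,\xi\cdot W(n,n-1,k)\big)=(x+y)^{N-1}\int_{X_E}\prod_{i=1}^sG_{\lambda^i}^{x,y}(\cS_{\P_i}^\vee).
\]
In particular, $\chi(X_E,\xi\cdot W(n,n-1,k))\geq0$ for all $\xi\in\mathcal C_E$.
\end{proposition}

\begin{proof}
The left-hand side is $\chi(X_E,\xi\cdot\Omega)$ for $\Omega=\ell_1\prod_{i=2}^{n-1}(y+x\ell_i)$.
The map $\psi_{-x,y}$ sends $y+x\ell_i$ to $(x+y)/(1-xt_{\sigma_i})$, so
\[
\psi_{-x,y}(\Omega)=(x+y)^{n-2}\,\frac{1+yt_{\sigma_1}}{\prod_{i<n}(1-xt_{\sigma_i})}=(x+y)^{n-2}(1+y\beta)(1+x\alpha).
\]
This cancels the denominator in Proposition~\ref{prop:RR}, and Lemma~\ref{lem:psiG} gives the identity.
If $N=0$, its right-hand side is zero.
If $N\geq1$, the right-hand side has nonnegative coefficients by fact (1) and Proposition~\ref{prop:nef}.
\end{proof}

\subsection{From averages to hypersimplices}\label{ssec:words}
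Let $u$ and $v$ be words of lengths $i-1$ and $n-i-1$.
The divisors $D_S$ with $|S|=i$ are disjoint, and the structure sheaf of their union has class $1-\ell_i/\ell_{i+1}$.
The class $\ell^{u01v}$ restricts to $\ell^{u0}\boxtimes\ell^{1v}$ on each of them. Therefore
\begin{equation}\label{eq:swap}
\chi\big(X_E,\xi\cdot(\ell^{u10v}-\ell^{u01v})\big)=-\sum_{|S|=i}\chi\big(D_S,\xi|_{D_S}\cdot(\ell^{u0}\boxtimes\ell^{1v})\big).
\end{equation}

\begin{lemma}\label{lem:recursion}
For $1\leq k\leq m\leq n-2$ and $\xi\in K(X_E)$, we have
\begin{multline*}
m\,\chi\big(X_E,\xi\cdot W(n,m,k)\big)=(m-k+1)\,\chi\big(X_E,\xi\cdot W(n,m+1,k)\big)\\
-\sum_{i=2}^m(i-1)\sum_{|S|=i}\ \sum_j\chi\Big(D_S,\ \xi|_{D_S}\cdot\big(W(i,i-1,j)\boxtimes W(n-i,m-i+1,k-j)\big)\Big),
\end{multline*}
where $j$ runs over the values for which both factors are defined.
\end{lemma}

\begin{proof}
For $2\leq i\leq m+1$, let $V_i$ be the sum of the terms $\ell^w$ of $W(n,m+1,k)$ with $w_i=0$.
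Then $V_{m+1}=W(n,m,k)$.
Each word has $m-k+1$ zeros in positions $2,\dots,m+1$, so $\sum_iV_i=(m-k+1)W(n,m+1,k)$.
Summation by parts gives
\[
m\,W(n,m,k)-(m-k+1)\,W(n,m+1,k)=\sum_{i=2}^m(i-1)(V_{i+1}-V_i).
\]
We have $V_{i+1}-V_i=\sum_{u,v}(\ell^{u10v}-\ell^{u01v})$.
Here $u$ has length $i-1$ and begins with $1$, the word $v$ ends with at least $n-m-1$ zeros, and $u$ and $v$ together have $k-1$ ones.
Fix the number $j$ of ones in $u$.
Then the words $u0$ are exactly those in $W(i,i-1,j)$, and the words $1v$ are exactly those in $W(n-i,m-i+1,k-j)$.
Now apply \eqref{eq:swap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schubert}]
We show that $\chi(X_E,\xi\cdot W(n,m,k))\geq0$ for all $\xi\in\mathcal C_E$ and $1\leq k\leq m\leq n-1$.
We use induction on $n$ and, for fixed $n$, descending induction on $m$.
The case $m=n-1$, which is the only case when $n=2$, is Proposition~\ref{prop:average}.

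For $m\leq n-2$, we apply Lemma~\ref{lem:recursion}.
The first term on its right-hand side is nonnegative by the induction on $m$.
By \eqref{eq:restrict}, each remaining term, taken with its minus sign, is a sum of products of two Euler characteristics.
These are nonnegative by the induction on $n$.

Taking $m=k$ shows that $\chi(X_E,\xi\cdot\cL_{\Delta_{n-k}}^{-1})\geq0$ for all $\xi\in\mathcal C_E$ and all $k$.
The theorem follows because $\mathcal C_E$ is closed under multiplication by $\cL_{P'}^{-1}$.
\end{proof}

\section{Examples and problems}\label{sec:problems}

\begin{example}
Let $\M$ be the uniform matroid $\mathrm U_{3,4}$, and let $P=2\nabla$.
The wonderful variety is the blow-up of the plane at the six intersection points of four lines.
On it, $C_1=\alpha$, $\deg_\M(C_2)=\deg_\M(\alpha^2)=1$, and $\deg_\M(\alpha\beta)=\deg_\M(\beta^2)=3$.
Theorem~\ref{thm:formula} gives
\[
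\deg_\M\big((1+qC_1+q^2C_2)(1+q\beta)(1+\alpha+\alpha^2)(1+q\beta^2)\big)=1+7q+4q^2.
\]
This agrees with the classical Riemann--Roch theorem, which gives $\chi(\M,\cL_P^{\otimes k})=6k^2+3k+1$.
\end{example}

\begin{example}
Let $1\leq r\leq n-1$.
Write the $K$-class of a generic torus-orbit closure in $\operatorname{Gr}(r,n)$ as $\sum_\lambda a_\lambda[\mathcal O_{Y_\lambda}]$, where $Y_\lambda$ is the Schubert variety of dimension $|\lambda|$.
By the description of the dual basis in \cite[Section 8]{Buch}, we have $a_\lambda=\chi(X_E,G_\lambda(\mathrm U_{r,n})\cdot W(n,r,r))$.
The numbers $a_\mu$ with $|\mu|=n-1$ were computed by Klyachko \cite{Kly}.

The proof of Theorem~\ref{thm:schubert}, applied to $\xi=\pm1$, shows that every $W(n,m,k)$ has Euler characteristic zero.
For $2\leq|S|\leq n-2$, one of $\mathrm U_{r,n}|S$ and $\mathrm U_{r,n}/S$ is free or has rank zero.
So all boundary terms in Lemma~\ref{lem:recursion} vanish for $\xi=G_\lambda(\mathrm U_{r,n})$.
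Writing $G_\lambda^{x,y}=\sum_\mu k_{\lambda\mu}(x,y)s_\mu$, Proposition~\ref{prop:average} now gives the positive formula
\[
(-1)^{n-1-|\lambda|}\binom{n-2}{r-1}a_\lambda=[x^{r-1}y^{n-r-1}]\ (x+y)^{|\lambda|-1}\sum_{|\mu|=n-1}k_{\lambda\mu}(x,y)\,a_\mu.
\]
\end{example}

\begin{remark}
The monotonicity conjecture of \cite[\S5.2]{EL} predicts that $h^*(\M,\cL_{P_1})\leq h^*(\M,\cL_{P_2})$ coefficientwise whenever $P_1\subseteq P_2$.
Theorem~\ref{thm:formula} confirms this when $\nabla$ is a summand of $P_1$ and $P_1$ is a summand of $P_2$, since $c_j(P_2)-c_j(P_1)$ is then nef.
It does not give the general case.
\end{remark}

The first family of inequalities in Theorem~\ref{thm:unimodal} fails for some nef line bundles: we have $h^*(\M,\cL_\Delta;q)=1$ for every $\M$.
Unimodality might still persist.

\begin{question}
Is $h^*(\M,\cL_P)$ unimodal for every generalized permutohedron $P$? Is it log-concave when $\cL_P$ is ample?
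\end{question}

For the Boolean matroid, the first question includes the unimodality of $h^*$-vectors of matroid base polytopes.
Without the summand $\nabla$, the factor $(1+q\beta)^{-1}$ survives in the proof of Theorem~\ref{thm:formula}, and its expansion has alternating signs.
A factor of the same kind is what separates Theorem~\ref{thm:schubert} from the conjecture of Berget and Fink.

\end{document}
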